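\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\Ml}{M_{\mathrm{loc}}}
\newcommand{\Mg}{M_{\mathrm{glob}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the endpoint estimates]{A short proof of the endpoint estimates\\
for the generalized spherical maximal operator\\ on radial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nowak, Roncal and Szarek characterized the power weighted strong, weak and restricted weak type bounds for the
generalized spherical maximal operator on radial functions. We derive all the bounds from one elementary majorant
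of the kernel, and prove their sharpness. We also correct the weak type characterization: when the order of the means is a
negative odd integer, the weak type bound holds at an endpoint where it was stated to fail.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $\a>-1$ and $\b>-\a-1/2$. On radial profiles, the generalized spherical means of radius $t>0$ take the form
$$
M_t^{\a,\b}f(x)=\int_0^\infty K_t^{\a,\b}(x,z)f(z)\,z^{2\a+1}\,dz,\qquad x>0,
$$
where, for $z\ne|x-t|$ and $z\neq x+t$,
$$
K_t^{\a,\b}(x,z)=\frac{2^{\a+\b}\Gamma(\a+\b+1)}{t^{\a+\b}(xz)^{\a}}
\int_0^\infty J_{\a+\b}(ty)J_\a(xy)J_\a(zy)\,y^{1-\a-\b}\,dy
$$
is an improper integral of Bessel functions. We study $M_*^{\a,\b}f=\sup_{t>0}|M_t^{\a,\b}f|$ on the measure space
$(\RR_+,x^\delta dx)$. The results are expressed through the numbers
$$
\nu=\a+\b+\tfrac12>0,\qquad \kappa=2\a+(\b\wedge1)+1=(2\nu-\b)\wedge(2\a+2),
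$$
and the condition
\begin{equation}\label{low}
\delta>-1\quad\text{and}\quad\delta\ge-\b p .
\end{equation}
We call the case $\nu=1$, $\b\notin\mathbb Z$ \emph{logarithmic}.

\begin{bigthm}\label{A}
Let $1\le p<\infty$ and $\delta\in\RR$. Then $M_*^{\a,\b}$ is bounded on $L^p(\RR_+,x^\delta dx)$ if and only if
$p>1$, Condition \eqref{low} holds, and
$$
1/p<\nu,\qquad \delta<\kappa p-1 .
$$
\end{bigthm}

\begin{bigthm}\label{B}
Let $1\le p<\infty$ and $\delta\in\RR$, and let the underlying measure be $x^\delta dx$.
\begin{itemize}
\item[(a)] For $p>1$, $M_*^{\a,\b}$ is of weak type $(p,p)$ if and only if \eqref{low} holds and
$$
1/p<\nu,\qquad \delta<\kappa p-1,
$$
where equality is allowed in the last inequality when $\b$ is a negative odd integer.
\item[(b)] $M_*^{\a,\b}$ is of restricted weak type $(p,p)$ if and only if \eqref{low} holds and
$$
1/p\le\nu,\qquad \delta\le\kappa p-1,
$$
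where the first inequality must be strict in the logarithmic case. For $p=1$ this characterizes the weak type $(1,1)$.
\end{itemize}
\end{bigthm}

These are Theorems A and B of Nowak, Roncal and Szarek \cite{NRS}, with one necessary change.
In \cite[Theorem B(a)]{NRS} the weak type is asserted to fail whenever $p>1$ and $\delta=\kappa p-1$.
For $\b=-1,-3,\ldots$ and $1/p<\nu$ that assertion is false. We prove the weak type bound for these parameters in
Section \ref{ssec:odd}, and in the Appendix we explain why the counterexample of \cite{NRS} does not apply to them.
Every other assertion of the two theorems of \cite{NRS} is proved here unchanged.

For $\a=n/2-1$ the operator $M_*^{\a,\b}$ is the restriction to radial functions of Stein's maximal operator $M_*^\b$ in
$\RR^n$, see \cite{St} and \cite[Corollary 4.2]{CNR}. Taking $\delta=n-1$, we get the following amendment to
\cite[Corollary 1.6(a)]{NRS}.

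\begin{bigcor}
Let $\b>1-n/2$ be a negative odd integer and let $p=n/(n-1+\b)$. On radial functions in $\RR^n$, the operator $M_*^\b$ is
of weak type $(p,p)$ but not of strong type $(p,p)$.
\end{bigcor}

Special cases of the theorems were known before \cite{NRS}. The classical spherical means, $\b=0$, were treated by Leckband
\cite{Le} and by Duoandikoetxea, Moyua and Oruetxebarria \cite{DMO}. The line $\nu=1$, which corresponds to the wave
equation, was studied by Colzani, Cominardi and Stempak \cite{CCS} and in \cite{DMO2}. Ciaurri, Nowak and Roncal
\cite{CNR2} obtained most of Theorem \ref{A}, using their kernel estimates from \cite{CNR}. The proof in \cite{NRS} builds
on \cite{CNR2}. It divides the support of the kernel into six regions, distinguishes a number of ranges of $(\a,\b)$, and
relies on the weighted theory of ten auxiliary operators. We know of no other proof. The recent survey \cite{Ro} quotes the
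radial results from \cite{NRS}, and Wang's extension to hyperbolic spaces \cite{Wa} uses them as an input.

Our proof rests on Lemma \ref{lem:key}. For $t\ge x/2$ it bounds the kernel by a product of powers of $x$, of $z$, and of
the distance from $z$ to the three points $0$, $|x-t|$, $x+t$. The radius enters this bound only through the position of
the points, so it disappears on passing to decreasing rearrangements. The remaining radii are handled by the
Hardy--Littlewood maximal operator. No estimate from \cite{CNR,CNR2,NRS} is used. Apart from textbook real analysis, we
need only the classical evaluation of the Bessel integral and standard facts on the Gauss hypergeometric function.

Several of the accompanying ideas come from earlier work. The cut at $t=x/2$ and the treatment of small radii follow
\cite{DMO,DMO2,CNR2}. Bounding a part of the operator by a power of $x$ times a norm of $f$ is a device from \cite{CCS},
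used also in \cite[Sections 4.2 and 6]{NRS} and, with Lorentz norms, in \cite{Wa}. Conjugation by a power of $x$, followed
by a perturbation of the exponent, is how \cite[Section 6]{NRS} reaches $\delta=-\b p$. The majorant that appears in
Section \ref{sec:A} is Calder\'on's operator, see \cite[Chapter 3]{BS}. Our test functions are variants of those in
\cite[Section 4]{CNR2} and \cite[Section 5]{NRS}. What we add is the single majorant, valid for all parameters, and the
weak type bound for negative odd $\b$.

\medskip
\noindent\textbf{Structure of the paper.}
Section \ref{sec:aux} states three lemmas, whose proofs are given in Section \ref{sec:lem}. The positive halves of Theorems
\ref{A} and \ref{B} occupy Sections \ref{sec:A} and \ref{sec:B}, and the negative halves Section \ref{sec:nec}.
The Appendix works out the first exceptional case explicitly.

\medskip
\noindent\textbf{Notation.}
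We write $\RR_+=(0,\infty)$, $d\mu=x^\delta dx$ and $M_*=M_*^{\a,\b}$. The symbols $\wedge$ and $\vee$ stand for minimum and
maximum, $p'$ is the exponent conjugate to $p$, and $g^*$ is the decreasing rearrangement of $|g|$ with respect to Lebesgue
measure. Constants implicit in $\lesssim$ and $\simeq$ may depend on the fixed parameters, but never on $t,x,z$ or $f$.

\medskip
\noindent\textbf{Basic terminology.}
Strong, weak and restricted weak type $(p,p)$ mean, respectively, boundedness on $L^p(\mu)$, from $L^p(\mu)$ to
$L^{p,\infty}(\mu)$, and from $L^{p,1}(\mu)$ to $L^{p,\infty}(\mu)$. Here
$\|f\|_{L^{p,1}(\mu)}=\int_0^\infty f^*_\mu(u)u^{1/p-1}du$, with the rearrangement taken with respect to $\mu$.
In particular $L^{1,1}=L^1$.

\section{Auxiliary estimates}\label{sec:aux}

\noindent\underline{\textbf{The kernel.}}
Put $k_t(x,z)=K_t^{\a,\b}(x,z)z^{2\a+1}$ and $w=(t^2-x^2-z^2)/(2xz)$, so that
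\begin{equation}\label{w}
2xz(1+w)=(t+x-z)(t-x+z),\qquad 2xz(1-w)=(x+z-t)(x+z+t).
\end{equation}
The Bessel integral is evaluated by Macdonald's formula. We take it in the form recorded in \cite[Section 3.1]{CNR} from
\cite[2.12.42 (11)--(13)]{PBM}, and replace the Legendre functions there by their hypergeometric definitions
\cite[14.3.1, 14.3.7, 14.3.10]{NIST}. It then reads
\begin{equation}\label{ker}
k_t(x,z)=\frac{c_{\a,\b}}{x}\Big(\frac xz\Big)^{\b}\Big(\frac zt\Big)^{2\nu-1}\Phi(w),
\qquad c_{\a,\b}=\frac{2^{\a+\b}\Gamma(\a+\b+1)}{\sqrt{2\pi}},
\end{equation}
where, with $F={}_2F_1$,
\begin{equation}\label{Phi}
\Phi(w)=\begin{cases}
0, & w<-1,\\[3pt]
\dfrac{(1+w)^{\nu-1}}{\Gamma(\nu)}\,F\Big(\dfrac12+\a,\dfrac12-\a;\nu;\dfrac{1+w}2\Big), & |w|<1,\\[9pt]
\dfrac{2^{1/2-\a}\sqrt\pi\;w^{\b-1}}{\Gamma(\b)\Gamma(\a+1)}\,
F\Big(\dfrac{1-\b}2,\dfrac{2-\b}2;\a+1;\dfrac1{w^2}\Big), & w>1.
\end{cases}
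\end{equation}
Thus $k_t(x,z)$ is homogeneous of degree $-1$ in $(t,x,z)$, and it vanishes when $|z-x|>t$.

Let $\Theta$ be the interval $(0,\nu\wedge1]$, with the point $1$ removed in the logarithmic case.

\begin{lem}\label{lem:Phi}
The function $\Phi$ has the following properties.
\begin{itemize}
\item[(a)] $|\Phi(w)|\lesssim(1+w)^{\nu-1}$ on $(-1,0]$, and $\Phi(w)\simeq(1+w)^{\nu-1}$ as $w\to-1^+$.
\item[(b)] $|\Phi(w)|\lesssim w^{\b-1}$ on $[2,\infty)$. If $\b>0$, then $\Phi(w)\simeq w^{\b-1}$ as $w\to\infty$.
\item[(c)] $|\Phi(w)|\lesssim|1-w|^{\theta-1}$ on $[0,2]\setminus\{1\}$ for each $\theta\in\Theta$. In the logarithmic case
$\Phi(w)/\log\frac1{1-w}$ has a finite non-zero limit as $w\to1^-$.
\item[(d)] If $2\nu-\b>0$, then $\Phi(0)=0$ exactly when $\b$ is a negative odd integer.
\end{itemize}
\end{lem}

\noindent\underline{\textbf{The majorant.}}
We call a pair $(\theta,s)$ \emph{admissible} if
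$$
\theta\in\Theta,\qquad 0<s\le\kappa,\qquad s\ge\theta-\b .
$$
The conditions of Theorem \ref{B}(b) say precisely that $(1/p,(\delta+1)/p)$ is admissible. Set
$$
d=d_{x,t}(z)=\dist\big(z,\{0,\,|x-t|,\,x+t\}\big).
$$

\begin{lem}\label{lem:key}
Let $t,x,z>0$ and $d\neq0$.
\begin{itemize}
\item[(a)] If $\theta\in\Theta$, then $|k_t(x,z)|\lesssim t^{-\theta}d^{\theta-1}\ind{\{|z-x|<t\}}$ for $t<x/2$.
\item[(b)] If $(\theta,s)$ is admissible, then
$$
|k_t(x,z)|\lesssim x^{-s}z^{s-1}\Big(\frac dz\Big)^{\theta-1}\qquad\text{for }t\ge x/2 .
$$
When $\b$ is a negative odd integer, the right-hand side can be multiplied by $|w|\ind{\{|w|<1\}}$.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:re}
Let $D(z)$ be the distance from $z$ to a set of at most three points, and let $\psi\ge0$ be non-increasing on $\RR_+$. Then
$$
\int_0^\infty|g(z)|\,\psi(D(z))\,dz\le6\int_0^\infty g^*(6u)\,\psi(u)\,du .
$$
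In particular, $\int_E D^{\theta-1}dz\lesssim|E|^\theta$ for $0<\theta\le1$ and measurable $E\subset\RR_+$.
\end{lem}

\noindent\underline{\textbf{Local and global parts.}}
We have $M_*f\le\Ml f+\Mg f$, where
$$
\Ml f(x)=\sup_{t<x/2}\int_0^\infty|k_t(x,z)f(z)|\,dz,\qquad \Mg f(x)=\sup_{t\ge x/2}\int_0^\infty|k_t(x,z)f(z)|\,dz .
$$
The positive results are proved for these two operators. They therefore include the absolute convergence of
$M_t^{\a,\b}f(x)$ for almost every $x$ and all $t$.

For $\delta>-1$ let $\mathcal M$ be the uncentered Hardy--Littlewood maximal operator of $(\RR_+,\mu)$. It is of weak type
$(1,1)$ and of strong type $(q,q)$ for $q>1$. If $t<x/2$, the density of $\mu$ is comparable to $x^\delta$ on $(x-t,x+t)$,
whence
\begin{equation}\label{HL}
\frac1t\int_{x-t}^{x+t}|g(z)|\,dz\lesssim\mathcal Mg(x),\qquad t<x/2 .
\end{equation}

\section{Proof of Theorem \ref{A}, sufficiency part}\label{sec:A}

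\subsection{The local part}\label{ssec:loc}
Here we use only $\delta>-1$ and $1/p<\nu\wedge1$. Choose $q$ and $\theta$ with $1/p<1/q<\theta<\nu\wedge1$, so that
$(1-\theta)q'<1$. By Lemma \ref{lem:key}(a), H\"older's inequality, Lemma \ref{lem:re} and \eqref{HL},
$$
\Ml f(x)\lesssim\sup_{t<x/2}t^{-\theta}\,t^{\theta-1+1/q'}\bigg(\int_{x-t}^{x+t}|f|^q\,dz\bigg)^{1/q}
\lesssim\big[\mathcal M(|f|^q)(x)\big]^{1/q}.
$$
Since $p>q$, the operator $\Ml$ is bounded on $L^p(\mu)$.

\subsection{The global part}
Let $\gamma=\delta/p$. The hypotheses of Theorem \ref{A} read
$$
1/p<\nu\wedge1,\qquad 0<\gamma+1/p<\kappa,\qquad\gamma\ge-\b .
$$
Hence $(\theta,\gamma+\theta)$ is admissible for all $\theta$ close to $1/p$, even if $\gamma=-\b$. Fix two such values
$\theta_0<1/p<\theta_1$, and put $\psi(u)=u^{\theta_0-1}\wedge u^{\theta_1-1}$. Applying Lemma \ref{lem:key}(b) to both
pairs, we get
$$
|k_t(x,z)|\lesssim\frac1x\Big(\frac zx\Big)^{\gamma}\psi\Big(\frac dx\Big),\qquad t\ge x/2 .
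$$
With $g(z)=z^\gamma f(z)$, Lemma \ref{lem:re} now gives
$$
x^\gamma\Mg f(x)\lesssim\int_0^\infty g^*(6xu)\,\psi(u)\,du .
$$
Take the $L^p(dx)$ norm and use Minkowski's inequality:
$$
\|\Mg f\|_{L^p(\mu)}\lesssim\|g\|_{L^p(dx)}\int_0^\infty u^{-1/p}\psi(u)\,du\simeq\|f\|_{L^p(\mu)} .
$$
The last integral converges because $\theta_0<1/p<\theta_1$. \qed

\section{Proof of Theorem \ref{B}, sufficiency parts}\label{sec:B}

Let $s=(\delta+1)/p>0$. The function $x^{-s}$ belongs to $L^{p,\infty}(\mu)$, since
$\mu\{x:x^{-s}>\lambda\}=\lambda^{-p}/(\delta+1)$. For the global part it therefore suffices to bound $x^s\Mg f(x)$ by the
appropriate norm of $f$.

\subsection{The restricted weak type}
Put $\theta=1/p$. By assumption $(\theta,s)$ is admissible.

In the global part substitute $y=z^{\delta+1}$, so that $dy=(\delta+1)\,d\mu$ and $z^s=y^\theta$. Let $D$ be the distance
from $y$ to $\{0,|x-t|^{\delta+1},(x+t)^{\delta+1}\}$. As $1\wedge|1-r|\simeq1\wedge|1-r^{\delta+1}|$ for $r\ge0$, we have
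$d/z\simeq D/y$. Consequently
$$
z^{s-1}\Big(\frac dz\Big)^{\theta-1}dz\simeq y^{\theta}\Big(\frac Dy\Big)^{\theta-1}\frac{dy}y=D^{\theta-1}\,dy .
$$
Lemmas \ref{lem:key}(b) and \ref{lem:re} yield $x^s\Mg f(x)\lesssim\|f\|_{L^{p,1}(\mu)}$, as required.

For the local part, Lemma \ref{lem:key}(a) and \eqref{HL} give $\Ml f\lesssim\mathcal Mf$ if $p=1$. If $p>1$, they give,
together with Lemma \ref{lem:re}, $\Ml\ind E\lesssim(\mathcal M\ind E)^{1/p}$ for every measurable set $E$. By the weak type
$(1,1)$ of $\mathcal M$, the $L^{p,\infty}(\mu)$ norm of the right-hand side is $\lesssim\mu(E)^{1/p}$. For general $f$ write
$|f|\le\sum_{j\in\mathbb Z}2^j\ind{\{|f|>2^j\}}$. Since $L^{p,\infty}$ is normable for $p>1$,
$$
\|\Ml f\|_{L^{p,\infty}(\mu)}\lesssim\sum_{j\in\mathbb Z}2^j\mu\{|f|>2^j\}^{1/p}\simeq\|f\|_{L^{p,1}(\mu)} .
$$
This proves the sufficiency in (b). \qed

\subsection{The weak type}\label{ssec:odd}
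The only case of (a) not covered by Theorem \ref{A} is that of a negative odd $\b$, with $1/p<\nu\wedge1$ and
$s=\kappa=2\nu-\b$. The local part is bounded on $L^p(\mu)$ by Section \ref{ssec:loc}.

For the global part fix $\theta$ with $1/p<\theta<\nu\wedge1$. The pair $(\theta,s)$ is admissible, and
$\eta=(1-\theta)p'$ lies in $(0,1)$. Let $b=|x-t|$ and $B=x+t$. The inequality $|w|<1$ means $b<z<B$, and in this range
$$
|w|\lesssim\frac bz+\frac zB .
$$
Indeed, if $t\le2x$, then $B\le3x$ and $|w|\le(bB+z^2)/(2xz)=\frac B{2x}(\frac bz+\frac zB)$. If $t>2x$, then
$z/B>b/B>1/3$. So the last assertion of Lemma \ref{lem:key} and H\"older's inequality with respect to $dz/z$ give, for
$t\ge x/2$,
$$
x^s\int_0^\infty|k_t(x,z)f(z)|\,dz\lesssim\|f\|_{L^p(\mu)}
\bigg(\int_b^B\Big(\frac bz+\frac zB\Big)^{p'}\Big(\frac dz\Big)^{-\eta}\frac{dz}z\bigg)^{1/p'} .
$$
By Lemma \ref{lem:re}, the integral of $(d/z)^{-\eta}\,dz/z$ over any interval $(2^j,2^{j+1})$ is $\lesssim1$. Hence the
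integral on the right is at most a constant times
$$
\sum_{j\,:\,b/2<2^j<B}\big(2^{-j}b+2^j/B\big)^{p'}\lesssim1 .
$$
Thus $x^s\Mg f(x)\lesssim\|f\|_{L^p(\mu)}$. \qed

\section{Proof of Theorems \ref{A} and \ref{B}, necessity parts}\label{sec:nec}

We evaluate the kernel at suitable radii.

\begin{lem}\label{lem:low}
There is $\varepsilon\in(0,1/2)$ such that, in each row of the following table, $k_t(x,z)$ has constant sign and its modulus
is comparable to the last entry:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l|l}
 & \text{\rm assumption} & t & \text{\rm range of $x$ and $z$} & |k_t(x,z)|\\ \hline
\mathrm{(i)} & \text{\rm none} & x-1 & x>2,\ \ 1<z<1+\varepsilon & x^{\b-2\nu}(z-1)^{\nu-1}\\
\mathrm{(ii)} & \text{\rm none} & 1-x & x<\frac12,\ \ 1-\varepsilon x<z<1 & x^{\b-\nu}(1-z)^{\nu-1}\\
\mathrm{(iii)} & \text{\rm none} & 2(x-1) & 1<z<x<1+\varepsilon & (x-1)^{-1}\\
\mathrm{(iv)} & \b>0 & (1+x)/\varepsilon & x>0,\ \ z<1 & (1+x)^{-2\a-2}z^{2\a+1}\\
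\mathrm{(v)} & \text{\rm log.\ case} & x+1 & 2<x<4,\ \ 1<z<1+\varepsilon & \log\frac1{z-1}\\
\mathrm{(vi)} & \Phi(0)\ne0 & x & 2<x<4,\ \ z<\varepsilon & z^{2\nu-\b-1}
\end{array}
$$
\end{lem}

\begin{proof}
In rows (i), (ii) and (iii), formula \eqref{w} shows that $1+w$ is comparable to $z-1$, $(1-z)/x$ and $(x-1)^2$,
respectively. In (iv) we have $x^2+z^2\le\varepsilon^2t^2$, so $w\simeq t^2/(xz)\ge\varepsilon^{-2}$. In (v), \eqref{w} gives
$1-w\simeq z-1$. In (vi), $w=-z/(2x)$. The constants in these comparisons do not depend on $\varepsilon$. Thus, as
$\varepsilon\to0$, the variable $w$ tends uniformly to $-1^+$ in (i)--(iii), to $\infty$ in (iv), to $1^-$ in (v), and to $0$
in (vi). Fix $\varepsilon$ small and insert into \eqref{ker} the asymptotics of Lemma \ref{lem:Phi} or, in (vi), the
continuity of $\Phi$ at $0$.
\end{proof}

Let $s=(\delta+1)/p$, which is now an arbitrary real number. Note that $\mu((X,2X))^{1/p}\simeq X^s$ for $X>0$. For
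$0<h\le\varepsilon$ put $f_h=\ind{(1,1+h)}$. Its norms in $L^p(\mu)$ and $L^{p,1}(\mu)$ are comparable to $h^{1/p}$.

\subsection{The restricted weak type}
Suppose that $M_*$ is of restricted weak type $(p,p)$. Then $\lambda X^s\lesssim\|f\|_{L^{p,1}(\mu)}$ whenever
$M_*f\ge\lambda$ on $(X,2X)$. We show that $(1/p,s)$ is admissible.

By (i), $M_*f_h(x)\gtrsim h^\nu x^{\b-2\nu}$ for $x>2$. Hence $h^\nu X^{s+\b-2\nu}\lesssim h^{1/p}$ for small $h$ and large
$X$, which forces $1/p\le\nu$ and $s\le2\nu-\b$.

By (ii), for $X<1/4$ we have $M_*\ind{(1-\varepsilon X,1)}\gtrsim X^\b$ on $(X,2X)$. Hence $X^{s+\b}\lesssim X^{1/p}$ for small
$X$, that is, $s\ge1/p-\b$.

If $\b\le0$, these inequalities already contain $0<s\le\kappa$. If $\b>0$, then (iv) gives
$M_*\ind{(1/2,1)}(x)\gtrsim(1+x)^{-2\a-2}$ for all $x>0$. This forces $\mu((0,1))<\infty$, that is, $s>0$. Taking $X$ large,
it also forces $s\le2\a+2$.

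Finally, in the logarithmic case (v) gives $M_*f_h\gtrsim h\log(1/h)$ on $(2,4)$. So $h\log(1/h)\lesssim h^{1/p}$, and
$p=1$ is excluded. \qed

\subsection{The weak type}
Suppose that $p>1$ and that $M_*$ is of weak type $(p,p)$. Then $(1/p,s)$ is admissible, by the above.

For $2<x<4$, each of the rows (i), (iv), (vi) provides an interval $I$ and a function $\phi\geq0$ such that
$M_*f(x)\gtrsim\int_If\phi\,dz$ for all bounded $f\ge0$ with compact support in $I$. The weak type bound implies
$\int_If\phi\,dz\lesssim\|f\|_{L^p(\mu)}$. By duality,
$$
z^{-\delta/p}\phi(z)\in L^{p'}(I,dz).
$$
In row (i), $\phi(z)=(z-1)^{\nu-1}$, and this means $1/p<\nu$. In rows (iv) and (vi), $\phi(z)=z^{m-1}$ near $0$, with
$m=2\a+2$ and $m=2\nu-\b$, respectively, and it means $s<m$.

If $\b>1$, row (iv) therefore gives $s<\kappa$. If $\b\le1$ is not a negative odd integer, then
$2\nu-\b=\kappa\ge s>0$. In this case $\Phi(0)\ne0$ by Lemma \ref{lem:Phi}(d), and row (vi) gives $s<\kappa$. \qed

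\subsection{The strong type}
By (iii), $M_*f_h(x)\gtrsim h/(x-1)$ for $1+h<x<1+\varepsilon$. So $\|M_*f_h\|_{L^1(\mu)}\gtrsim h\log(\varepsilon/h)$, and
$M_*$ is never bounded on $L^1(\mu)$.

For $p>1$, in view of the weak type conditions, it remains to exclude $s=\kappa$ for negative odd $\b$. Here (i) gives
$M_*f_\varepsilon(x)\gtrsim x^{-\kappa}$ for $x>2$, and $x^{-\kappa}\ind{(2,\infty)}\notin L^p(\mu)$ when $s=\kappa$. \qed

\section{Proofs of Lemmas \ref{lem:Phi}--\ref{lem:re}}\label{sec:lem}

\begin{proof}[Proof of Lemma \ref{lem:Phi}]
For $c>0$ the function $F(a,b;c;u)$ is analytic in $|u|<1$ and equals $1$ at $u=0$. This gives (a) and (b).

As $u\to1^-$, this function is bounded if $c-a-b>0$, and it is $O((1-u)^{c-a-b})$ if $c-a-b<0$. If $c-a-b=0$, then
$F(a,b;c;u)/\log\frac1{1-u}\to\Gamma(c)/(\Gamma(a)\Gamma(b))$. See \cite[15.4.20, 15.4.21, 15.4.23]{NIST}. Both functions in
\eqref{Phi} have $c-a-b=\nu-1$, and for $\nu=1$ the first one is $F(1-\b,\b;1;\cdot)$. This gives (c), unless $\nu=1$ and
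$\b\in\mathbb Z$. In that case $F(1-\b,\b;1;\cdot)$ is a polynomial. Moreover $\b\le1$, since $\a>-1$, so on $(1,\infty)$ the
function $\Phi$ is zero (if $\b\le0$) or constant (if $\b=1$). Hence $\Phi$ is bounded, and (c) holds again.

Item (d) follows from Bailey's evaluation of $F(a,1-a;c;1/2)$, see \cite[15.4.30]{NIST}, which gives
\[
\Phi(0)=\frac{2^{1-\nu}\sqrt\pi}{\Gamma\big(\frac{2\nu-\b}2\big)\,\Gamma\big(\frac{1+\b}2\big)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
By homogeneity we may take $x=1$. We may also assume $|z-1|<t$, that is, $w>-1$.

(a) Here $z\simeq1$, $w<0$ and $d=t-|z-1|\le t$. By \eqref{w}, $1+w\simeq td$. So \eqref{ker} and Lemma \ref{lem:Phi}(a) give
$$
|k_t(1,z)|\lesssim t^{1-2\nu}(td)^{\nu-1}=t^{-1}(d/t)^{\nu-1}\le t^{-1}(d/t)^{\theta-1}.
$$

(b) Let $\rho=\dist(w,\{-1,1\})$. Parts (a)--(c) of Lemma \ref{lem:Phi} show that $|\Phi(w)|\lesssim\rho^{\tau-1}$, where
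$\tau=\theta$ for $w\le2$ and $\tau=\theta\vee\b$ for $w>2$. If $\b$ is a negative odd integer, then $\Phi$ vanishes for
$w>1$, and it is smooth near $0$ with $\Phi(0)=0$. In that case the bound holds with the extra factor
$|w|\ind{\{|w|<1\}}$. By \eqref{ker}, it is thus enough to prove that
\begin{equation}\label{goal}
Q:=(z/t)^{2\nu-1}z^{-\b}\rho^{\tau-1}\lesssim z^{s-1}(d/z)^{\theta-1}\qquad\text{for }\tau\in\{\theta,\theta\vee\b\}.
\end{equation}

We need two observations. The first is
\begin{equation}\label{rho}
\frac{td}{2z}\le\rho\le\frac{t^2}{2z}.
\end{equation}
The upper bound holds since $2z(1+w)=t^2-(z-1)^2$. For the lower one, note that $|z-(t+1)|$ and $|z\pm(t-1)|$ are all at
least $d$. Hence, in each of the two products in \eqref{w}, both factors have modulus at least $d$. In each product one
factor is also at least $t$: in the first, the factors are positive and add up to $2t$, and in the second, $1+z+t\ge t$.

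The second observation is that $t\ge1/2$ and $z<t+1\le3t$ imply $z/t\le3(1\wedge z)$. Therefore
\begin{equation}\label{pow}
(z/t)^m\lesssim z^r\qquad\text{whenever }0\le r\le m .
\end{equation}

Suppose that $\tau\le1$. By admissibility, $0\le s+\b-\tau\le2\nu-\tau$. The lower bound in \eqref{rho} and \eqref{pow} give
$$
Q\lesssim(z/t)^{2\nu-\tau}z^{-\b}d^{\tau-1}\lesssim z^{s-\tau}d^{\tau-1}=z^{s-1}(d/z)^{\tau-1}.
$$
Suppose that $\tau>1$, so that $\tau=\b$. Since $0<s\le2\a+2$, the upper bound in \eqref{rho} and \eqref{pow} give
$$
Q\lesssim(z/t)^{2\nu-1}z^{-\b}(t^2/z)^{\b-1}=(z/t)^{2\a+2}z^{-1}\lesssim z^{s-1}.
$$
In both cases \eqref{goal} follows, because $d\le z$ and $\theta\le\tau\wedge1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:re}]
Since $|\{D<u\}|\le6u$, we have $(\psi\circ D)^*(u)\le\psi(u/6)$. Now apply the Hardy--Littlewood inequality
$\int|gh|\le\int g^*h^*$, see \cite[Chapter 2, Theorem 2.2]{BS}. For the last assertion take $g=\ind E$ and
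$\psi(u)=u^{\theta-1}$.
\end{proof}

\section*{Appendix}

The discrepancy with \cite[Theorem B(a)]{NRS} is easiest to see for $\a=3/2$ and $\b=-1$. Then $tM_t^{\a,\b}f$ solves the
radial wave equation in $\RR^5$ with initial velocity $f$. We have $\nu=1$, $\kappa=3$ and $\Phi(w)=-w\ind{\{|w|<1\}}$, so
$$
M_t^{3/2,-1}f(x)=\frac1{4tx^3}\int_{|x-t|}^{x+t}(x^2+z^2-t^2)\,z\,f(z)\,dz .
$$

In \cite[Lemma 5.2(b2)]{NRS} the weak type at $\delta=3p-1$ is tested with $t=x$ and
$f(z)=\ind{(0,1)}(z)\,z^{-3}/\log(2/z)$. The computation is carried out for a positive comparison kernel, which at $t=x$ is
of size $x^{-3}z^2$ and does produce a divergent integral. But $t=x$ and $z\to0$ correspond to $w\to0$, where $\Phi$
vanishes, so the true kernel is not comparable to it. In fact
$$
M_x^{3/2,-1}f(x)=\frac1{4x^4}\int_0^{2x}z^3f(z)\,dz<\infty .
$$
By Section \ref{ssec:odd}, no other choice of $f$ and $t$ can succeed. For instance, $M_*^{-1}$ is of weak type
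$(5/3,5/3)$ on radial functions in $\RR^5$. When $\Phi(0)\ne0$ the test of \cite{NRS} is valid, and it is row (vi) of
Lemma \ref{lem:low}.

\end{document}
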